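# Generic Absence of Critical Phases in Perturbed Flatbands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-leg ladders with both bands flat form a manifold labelled by two angles $\theta_{1,2}$. Lee, Flach and Andreanov applied quasiperiodic fields of strengths $\lambda_{1,2}$ and relative phase $\beta$ to the legs. They found two submanifolds with critical states, and inferred localization elsewhere from numerics at weak fields. We treat the full ladder at arbitrary strength and for every irrational frequency. Suppose that it lies off the mirror symmetric set $\theta_1=\theta_2=\pi/4$, $\sin\beta=0$. We prove that for every $\lambda_1$, and all $\lambda_2\le\lambda_1$ outside a set of zero capacity, the energies with zero Lyapunov exponent carry no states. For small $\lambda_2/\lambda_1>0$ there are no exceptional values. A single strong field makes nearly half of the states critical at all angles, so an arbitrarily weak second field destroys a whole critical phase. The proof rests on a reflection principle and an identity theorem for Lyapunov exponents of complex transfer matrices.

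> **Quasiperiodic fields can turn the compact states of a flatband lattice into critical states, which are neither localized nor extended. Most of what is known analytically about such phases comes from models with an explicit localization length. The flatband ladder with fields on both legs is in general not of this kind. We show that its phase diagram can still be constrained exactly. A finite fraction of critical states forces a symmetry on the Lyapunov exponent at complex energies. That symmetry spreads through parameter space to a region where perturbation theory can rule it out.**

## I. Introduction

A flatband has no kinetic energy, so the nature of its eigenstates is decided by whatever perturbs it [1]. The effect is strongest in all-bands-flat (ABF) lattices, which in one dimension arise from decoupled sites through local unitary rotations [2].

Lee, Andreanov and Flach [3] perturbed the two-band ABF ladder with $\theta_1=\theta_2=\pi/4$ by two quasiperiodic fields. They observed critical states and *fractality edges*, the energies that separate critical from localized states. Reference [4] extended this to general angles. It found two critical submanifolds and stated that all other models are localized. The evidence was a numerical scan of two parameter planes of the weak-field model. At finite strength the statement remained an expectation.

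Exact results on critical phases rely mainly on Avila's global theory [5]. They cover the extended Harper model [6], chains with unbounded potentials or mosaic hopping [7], and several two-component chains [8]. In each case the Lyapunov exponent is read off at infinite imaginary phase. With two fields that procedure gives in general only a lower bound, a difficulty also met in the diamond chain [9]. Numerics show that a phase mismatch can destroy critical states [10,11], although a longer-range model that tolerates it has been proposed [11]. Avila proved that typical Schrödinger operators have no critical energies [5]. His argument needs hyperbolicity at complex phases, which fails in the critical phases considered here.

We show that critical phases are absent from almost the entire ABF manifold at all strengths, without computing the exponent. Section II defines the model and states the result. Section III revisits the weak-field limit. Section IV contains the proofs, and Sec. V lists what remains open.

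## II. The model

We place the flatbands at $\pm\Delta/2$, take $0<\theta_{1,2}<\pi/2$, and write

$$c=\cos\theta_2,\quad s=\sin\theta_2,\quad m=\tfrac\Delta2\cos2\theta_1,\quad t=\tfrac\Delta2\sin2\theta_1,\quad \tau=tcs .$$

Let $\psi_n\in\mathbb C^2$ be the amplitudes on the legs, $\mathbf u=(c,-s)^T$ and $\mathbf d=(s,c)^T$. The Hamiltonian of Ref. [4] is $\mathcal H=\mathcal H_{\rm ABF}+W$, where

$$(\mathcal H_{\rm ABF}\psi)_n=m(\mathbf d\mathbf d^T-\mathbf u\mathbf u^T)\psi_n+t\,\mathbf u\mathbf d^T\psi_{n+1}+t\,\mathbf d\mathbf u^T\psi_{n-1}.\tag{1}$$

The perturbation is $W=\mathrm{diag}(W_1,W_2)$, with $W_1=\lambda_1\cos x$ and $W_2=\lambda_2\cos(x+\beta)$ evaluated at $x_n=\phi+n\omega$. Here $\omega=2\pi\alpha$ and $\alpha$ is irrational. By exchanging the legs we may assume $r=\lambda_2/\lambda_1\in[0,1]$. We also assume $\kappa=|\lambda_1-\lambda_2e^{i\beta}|>0$, since otherwise the ladder splits into dimers.

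The semi-detangled amplitudes $u_n=\mathbf u^T\psi_n$ and $d_n=\mathbf d^T\psi_n$ form a chain with alternating hoppings $t$ and $J=cs(W_1-W_2)$. The transfer matrix from $(d_n,u_{n-1})$ to $(d_{n+1},u_n)$ is

$$A=\frac{M}{tJ},\qquad M=\begin{pmatrix}ab-J^2&-tb\\ ta&-t^2\end{pmatrix},\qquad\det A=1,\tag{2}$$

where $a=E-m-s^2W_1-c^2W_2$ and $b=E+m-c^2W_1-s^2W_2$. With $E_0=m\cos2\theta_2$,

$$ab-J^2=E^2-m^2-(E-E_0)W_1-(E+E_0)W_2+W_1W_2 .\tag{3}$$

Let $A_n(x)=A(x+(n-1)\omega)\cdots A(x)$, and let $\langle\cdot\rangle$ be the average over real $x$. Define

$$\gamma(E,y)=\lim_{n\to\infty}\frac1n\langle\ln\|A_n(x+iy)\|\rangle .$$

The Lyapunov exponent $\gamma(E)=\gamma(E,0)\ge0$ is the inverse localization length. The normalized density of states $\mathcal N$ has the spectrum $\Sigma$ as its support, and obeys the Thouless formula [12]

$$\gamma(E)=2\int\ln|E-E'|\,d\mathcal N(E')-\ln(\tau\kappa/2).\tag{4}$$

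The zeros of $J$ exclude absolutely continuous spectrum [13]. As in Refs. [7,8], we call $E\in\Sigma$ *localized* if $\gamma(E)>0$ and *critical* otherwise. The critical set is

$$Z=\{E\in\Sigma:\gamma(E)=0\}.$$

The distance from mirror symmetry is measured by

$$\eta=|\cos2\theta_1|+|\cos2\theta_2|+|\sin\beta| .$$

A set is *polar* if it has zero logarithmic capacity. Polar sets have zero length and zero Hausdorff dimension.

**Theorem 1.** *Let $\alpha$ be any irrational number and let $\eta>0$.*

*(a) For every $\lambda_1>0$ there is a polar set $X$ such that $Z$ is polar for all $\lambda_2\in(0,\lambda_1]\setminus X$.*

*(b) Given $\delta,\Lambda>0$, there is $r_*=r_*(\alpha,\Delta,\delta,\Lambda)>0$ such that $Z$ is polar whenever $\theta_{1,2}\in[\delta,\pi/2-\delta]$, $0<\lambda_1\le\Lambda$ and $0<r<r_*$.*

By Eq. (4), $\mathcal N$ has finite logarithmic energy, so it gives no weight to polar sets [14]. The fraction $\mathcal N(Z)$ of critical states therefore vanishes. Since $\mathcal N$ is the phase average of the spectral measures, the spectral projection onto $Z$ is zero for almost every $\phi$. In particular there are no fractality edges.

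Table I collects the results. Its first two rows are the main contribution. The other three follow from standard methods and are derived below for comparison.

**Table I.** Critical states of the full ladder.

| Parameters | Critical states |
|---|---|
| $\eta>0$, any $\lambda_1$, $0<\lambda_2\notin X$ | Zero fraction |
| $\eta>0$, $0<r<r_*$ | Zero fraction |
| $\lambda_1\lambda_2>2\tau\kappa$ | None |
| $r=0$, any angles | All states between $\frac\Delta2\cos2(\theta_1\pm\theta_2)$ |
| $r=1$, $\beta=\pi$, $\theta_2=\pi/4$, $\lambda_1<\Delta\sin2\theta_1$ | All states |

## III. Weak potential and the projected model

To first order in the fields, each flatband becomes a chain. Its potential is $v_s\sin(x_n-\pi\alpha)+v_c\cos(x_n-\pi\alpha)$ and its hopping is $t_s\sin x_n+t_c\cos x_n$. For $\beta=\pi$ the coefficients given in Ref. [4] reduce to $t_s=0$ and

$$\begin{aligned}
v_s&=-\tfrac12\sin(\pi\alpha)\,[(1-r)\cos2\theta_1+(1+r)\cos2\theta_2],\\
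v_c&=\tfrac12\cos(\pi\alpha)\,[1-r+(1+r)\cos2\theta_1\cos2\theta_2],\\
t_c&=\tfrac14(1+r)\sin2\theta_1\sin2\theta_2 .
\end{aligned}$$

Thus the chain is an extended Harper model on the surface

$$(1-r)\cos2\theta_1+(1+r)\cos2\theta_2=0 .\tag{5}$$

On it, $v_c=\frac12(1-r)\cos(\pi\alpha)\sin^22\theta_1$ and $\sin2\theta_2\ge\sin2\theta_1$. Hence $|v_c|<2t_c$, and the whole projected spectrum is critical [6]. The two submanifolds of Ref. [4] are the edges $r=0$ and $r=1$ of this surface.

Theorem 1(b) shows that the projection can mislead. At points of the surface (5) with $\theta_1\ne\pi/4$ and $0<r<r_*$, the full ladder has $\mathcal N(Z)=0$ however small $\lambda_1>0$ is. We therefore work with the full ladder from now on.

## IV. Finite perturbation

We use three known properties of analytic $\mathrm{SL}(2,\mathbb C)$ transfer matrices over an irrational rotation.

- **(P1)** The exponent depends continuously on the analytic matrix function [15]. Moreover $\sup_x\|A_n(x)\|\le e^{(\gamma+o(1))n}$ [16].
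- **(P2)** The exponent is convex and piecewise linear in $y$, with integer slopes [5].
- **(P3)** If it is positive and linear near some $y$, the matrix is uniformly hyperbolic on that line [5]. There are then an expanding and a contracting invariant direction, holomorphic in the phase and in holomorphic parameters. The exponent is pluriharmonic in those parameters.

By (P1) and (P2), a linear piece keeps its slope on compact subintervals under small changes of parameters. For the ladder these facts apply at $y\neq0$.

### 1. Plateaus of the complexified exponent

Put $y_*=\ln[2\tau\kappa/(\lambda_1\lambda_2)]$, with $y_*=\infty$ for $\lambda_2=0$.

**Lemma 1.**

*(i) $\gamma(E)\ge-y_*$.*

*(ii) For complex $E$, $\gamma(E,y)$ is constant on each of the two intervals $\gamma(E)<\pm y<y_*$.*

*(iii) If $E\in\Sigma$, then $\gamma(E,y)=\gamma(E)$ for $|y|<y_*$.*

*Proof.* Jensen's formula gives $\langle\ln|tJ(x+iy)|\rangle=\ln(\tau\kappa/2)+|y|$. So $\gamma(E,y)+|y|$ differs by a constant from the exponent of the entire matrix $M$, and is convex on all of $\mathbb R$.

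For $\lambda_2>0$ and large $|y|$, Eq. (3) gives $M/(W_1W_2)=\mathrm{diag}(1,0)+O(e^{-|y|})$. Hence $\gamma(E,y)=|y|-y_*+o(1)$. For $\lambda_2=0$, $A$ stays bounded as $|y|\to\infty$.

On $y>0$ the slope is therefore at most $1$, which gives (i). Slope $1$ at $y$ implies $0\le\gamma(E,y)=y-y_*$. A negative slope at $y$ implies $0\le\gamma(E,y)\le\gamma(E)-y$. The same holds on $y<0$ after reflection, which proves (ii).

For real $E$ the convex function $\gamma(E,y)+|y|$ is even, so the slope of $\gamma$ at $0^+$ is at least $-1$. Suppose that it equals $-1$. Then $A$ is uniformly hyperbolic on the lines $\pm y$ for a small $y>0$. This persists, with the same slopes, for nearby complex $E'$. Convexity gives $\gamma(E')=\gamma(E',y)+y$, which is harmonic in $E'$. By Eq. (4), $E\notin\Sigma$. This proves (iii). ∎

Part (i) is Herman's bound [17] and gives the third row of Table I.

Now fix $\lambda_1,\theta_{1,2},\beta$, and let $p=(E,\lambda_2)$ be complex with $|\lambda_2|<\lambda_1$. The zeros of $J$ lie on one horizontal line, which moves continuously with $\lambda_2$. Let $\mathcal U$ be the set of $p$ for which the exponent is constant on some interval of heights above that line and on some interval below it. This set is open.

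By convexity each of the two plateau values is unique. We call them $\gamma_+(p)$ and $\gamma_-(p)$. Since $A$ is real for real arguments,

$$\gamma_-(p)=\gamma_+(\bar p).\tag{6}$$

### 2. Fractality edges for $\lambda_2=0$

Here Lemma 1(ii) gives $\mathbb C\times\{0\}\subset\mathcal U$, and the method of Refs. [6–8] applies. As $|y|\to\infty$, $A$ tends to a constant matrix $A_\infty$ with trace $-(E-E_0)/\tau$. By (P1),

$$\gamma_+=\gamma_-=\mathrm{Re}\,\operatorname{arccosh}\frac{E-E_0}{2\tau}.\tag{7}$$

By Lemma 1(iii), $Z$ is the part of $\Sigma$ between the energies

$$E_0\pm2\tau=\tfrac\Delta2\cos2(\theta_1\mp\theta_2).$$

For large $\lambda_1$ this window is populated at all angles. Convexity gives $\gamma(E)\ge\gamma_+(E)$ for every complex $E$. As $\lambda_1\to\infty$ we have $M/\lambda_1\to\tau\cos x\,A_\infty$, so upper semicontinuity of the exponent gives $\gamma(E)\to\gamma_+(E)$. By Eq. (4), $2\mathcal N$ converges vaguely to the arcsine law on the window, and $\mathcal N(Z)\to1/2$. Hence the condition $\theta_1+\theta_2=\pi/2$ of Ref. [4] is not needed at finite strength.

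### 3. Unequal plateaus for $0<\lambda_2\ll\lambda_1$

**Lemma 2.** *Let $\theta_{1,2}$ and $\lambda_1$ range as in Theorem 1(b), and put $R=10(\Delta+\Lambda)$. There is $r_*>0$ such that $(E,\lambda_2)\in\mathcal U$ for $|E|\le R$ and $0\le r<r_*$. If in addition $r>0$ and $\eta>0$, then $\gamma_+\ne\gamma_-$ somewhere on the circle $|E|=R$.*

*Proof.* Label the height by $\varrho=\lambda_1e^{y}/2$. On that line

$$W_1=\varrho e^{-ix}+\frac{\lambda_1^2}{4\varrho}e^{ix},\qquad W_2(x)=rW_1(x+\beta).$$

For $|E|\le R$, Eq. (4) gives $\gamma(E)\le\ln[8R^2/(\tau\kappa)]$. For $r\le1/2$ we have $\kappa\ge\lambda_1/2$. By Lemma 1(ii), the heights $\pm y$ lie on the plateaus if $8R^2/\tau<\varrho<\tau/(2r)$. Fix one $\varrho>8R^2/\min\tau$ and take $r$ small. This proves the first claim.

*A convergent expansion.* On $|E|=R$ and for small $r$ we have $|E-W_j|\ge R/2$. Hence $\|(E-W)^{-1}\mathcal H_{\rm ABF}\|\le1/10$.

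The upper left entry of the $n$-step product $M_n$ is the determinant of $E-\mathcal H$ on $n$ cells. Up to constant factors, the other entries are its minors with end sites removed. The resolvent is bounded, so these minors are at most a constant times the determinant. Expanding the logarithm of the determinant gives

$$\Theta:=\gamma_+-\gamma_-=\mathrm{Re}(\Phi_+-\Phi_-),\qquad \Phi_\pm=\mathrm{Tr}\ln\left[1-(E-W)^{-1}\mathcal H_{\rm ABF}\right].$$

Here Tr is the phase-averaged trace per cell at height $\pm y$. The terms $\langle\ln|E-W_j|\rangle$ and $\langle\ln|tJ|\rangle$ are even in $y$ and have cancelled. At fixed $\varrho$, $\Theta$ is real analytic in $r,\theta_{1,2},\beta,\lambda_1$, up to and including $\lambda_1=0$.

By Eq. (7), $\Theta=0$ at $r=0$. It also vanishes at $\eta=0$. There $a=b$ and $A$ is even in $x$, so $\sigma_zA_n(x)^T\sigma_z=A_n(-x-(n-1)\omega)$, which exchanges the plateaus. Consequently, uniformly in the parameters,

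$$\Theta=r\,\partial_r\Theta|_{r=0}+O(r^2\eta).\tag{8}$$

*The first order.* At $r=0$ we have $\partial_r\Phi_+=-\mathrm{Tr}[(E-\mathcal H)^{-1}\partial_rW]$. This is the mean of a holomorphic periodic function, so it does not depend on the height. We may therefore let $\varrho\to\infty$.

In momentum space the relevant blocks of Eq. (1) are

$$H_{22}=E_0-2\tau\cos k,\qquad H_{12}=\overline{H_{21}}=m'+t(c^2e^{ik}-s^2e^{-ik}),$$

where $m'=m\sin2\theta_2$. Let $G=(E-H_{22})^{-1}$, and let $U$ be multiplication by $e^{ix_n}$. By the Schur complement formula, the block of the resolvent on the second leg is

$$G-\varrho^{-1}GH_{21}UH_{12}G+O(\varrho^{-2}).$$

Also $\partial_rW_2=\varrho e^{-i\beta}U^{-1}+O(\varrho^{-1})$ and $\mathrm{Tr}\,GU^{-1}=0$. Since $Uf(k)U^{-1}=f(k-\omega)$, we obtain

$$\partial_r\Phi_+=e^{-i\beta}\,\mathrm{Tr}[GH_{21}UH_{12}GU^{-1}]=\sum_{j=0}^2n_jI_j(E),$$

where

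$$I_j=\int_0^{2\pi}G(k+\tfrac\omega2)\,G(k-\tfrac\omega2)\cos jk\,\frac{dk}{2\pi}$$

and

$$\begin{aligned}
n_0&=e^{-i\beta}\left(m'^2+t^2c^4e^{-i\omega}+t^2s^4e^{i\omega}\right),\\
n_1&=2m't\,e^{-i\beta}\left(c^2e^{-i\omega/2}-s^2e^{i\omega/2}\right),\\
n_2&=-2\tau^2e^{-i\beta}.
\end{aligned}$$

Because $\Phi_-(E)=\overline{\Phi_+(\bar E)}$, this gives

$$\partial_r\Theta|_{r=0}=-2\sum_j\mathrm{Im}\,n_j\,\mathrm{Im}\,I_j(E).$$

At large $E$,

$$I_0\sim E^{-2},\qquad I_1\sim-2\tau\cos\tfrac\omega2\,E^{-3},\qquad I_2\sim\tau^2(1+2\cos\omega)E^{-4}.$$

None of these coefficients vanishes for irrational $\alpha$. By the maximum principle on $|E|\ge R$, the three functions $\mathrm{Im}\,I_j$ are linearly independent on $|E|=R$. Finally,

$$\begin{aligned}
\mathrm{Im}\,n_2&=2\tau^2\sin\beta,\\
\mathrm{Im}\,n_1&=-2m't\cos\beta\,\sin\tfrac\omega2+O(\sin\beta),\\
\mathrm{Im}\,n_0&=-t^2\cos\beta\,\cos2\theta_2\,\sin\omega+O(\sin\beta).
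\end{aligned}$$

These control $\sin\beta$, $\cos2\theta_1$ and $\cos2\theta_2$ in turn. By compactness, $\max_{|E|=R}|\partial_r\Theta|\ge C^{-1}\eta$ at $r=0$, with a uniform constant $C$. Equation (8) completes the proof. ∎

### 4. A reflection principle and an identity theorem

This subsection does not use the form of the ladder. We call a function $g$ on an open subset of $\mathbb C^n$ a *plateau exponent* if it has the following local description. There is a $2\pi$-periodic matrix $A_p(x)\in\mathrm{SL}(2,\mathbb C)$, holomorphic in $p$ and in a neighbourhood of a strip $|\mathrm{Im}\,x|\le h$. Its exponent equals $g(p)$ on every horizontal line of that neighbourhood.

After a shift of the phase, $\gamma_\pm$ are plateau exponents. If $g(p)$ is one, so is $g(\bar p)$, with the matrix $\overline{A_{\bar p}(\bar x)}$.

A set is *pluripolar* if it lies in the $-\infty$ set of a plurisubharmonic function on $\mathbb C^n$ that is not identically $-\infty$. Countable unions of such sets are pluripolar [18]. For $n=1$ they are the polar sets.

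**Theorem 2.** *Let $\alpha$ be irrational.*

*(a) If a plateau exponent $g$ vanishes on a non-pluripolar set $K\subset\mathbb R^n$, then $g(p)=g(\bar p)$ in a complex neighbourhood of some point of $K$.*

*(b) If two plateau exponents on a connected open set agree on a nonempty open subset, they agree everywhere.*

Part (b) is immediate where the exponents are positive. Its content is that equality passes through the zero set, where they need not be smooth. The strategy resembles Bernstein's quasi-analyticity: we find holomorphic quantities that are exponentially small on a set, and spread this smallness by potential theory.

*Proof.* **Step 1: a determinant that compares two exponents.** Work in a ball on which $g_1,g_2$ are given by matrices $A^{(1)},A^{(2)}$ with a common $h$. On square integrable $2\times2$ matrix functions define

$$(TQ)(x+\omega)=A^{(1)}(x)\,Q(x)\,A^{(2)}(x)^T .$$

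By (P1) its spectral radius is at most $e^{g_1+g_2}$.

Let $P_N$ project onto the Fourier modes $|k|\le N$, a space of dimension $\nu=4(2N+1)$. Throughout, $N$ runs over the continued fraction denominators of $\alpha$. Let $\sigma_1(z),\dots,\sigma_\nu(z)$ be the singular values of $z-T$ restricted to that space. For a fixed $\zeta$ with $|\zeta|=1$ put

$$D_N(p)=\prod_j\sigma_j(\zeta),\qquad v(p)=\limsup_N\nu^{-1}\ln D_N(p).$$

The number $D_N$ is the norm of a wedge product of vectors holomorphic in $p$. So the functions $\nu^{-1}\ln D_N$ are plurisubharmonic, with $-\infty$ allowed, and locally uniformly bounded above. The upper semicontinuous regularization $v^*$ is therefore plurisubharmonic. By the Bedford–Taylor theorem it equals $v$ outside a pluripolar set [18].

The operator $T$ belongs to the $4\times4$ matrices over the irrational rotation algebra. Let $\mathrm{tr}$ be the normalized trace of that algebra. Szegő's theorem for the truncations $P_N$ [19] gives, for $\epsilon>0$,

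$$\frac1{2\nu}\sum_j\ln(\sigma_j(z)^2+\epsilon^2)\to F_\epsilon(z)=\tfrac12\,\mathrm{tr}\ln\left[(z-T)^*(z-T)+\epsilon^2\right].$$

The convergence is locally uniform in $z$ by equicontinuity. It also holds with $\epsilon=0$ if $z-T$ is invertible. As $\epsilon\downarrow0$, $F_\epsilon$ decreases to the logarithmic potential of a probability measure $\mu$ on the spectrum of $T$, the Brown measure [20].

Conjugation by $e^{ix}$ multiplies $T$ by $e^{\pm i\omega}$. Hence $F_\epsilon$ and $\mu$ are rotation invariant, and

$$F_0(z)=\int\ln\max(|z|,|z'|)\,d\mu(z').$$

We draw two consequences. First, omitting one factor $(\sigma_j^2+\epsilon^2)^{1/2}$ costs at most $1/\epsilon$. So, uniformly on any circle of radius $|z|\ge1$, the product of all or of all but one of the $\sigma_j(z)$ is at most

$$\exp\left\{\nu\left[\max(\ln|z|,\,g_1+g_2)+o(1)\right]\right\}.\tag{9}$$

Second,

$$g_1(p)\ne g_2(p)\quad\Longrightarrow\quad v(p)\ge0.\tag{10}$$

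To see this, let $g_1>g_2$, say. Split the columns of $Q$ along the invariant directions of $A^{(1)}$. On one of the two resulting invariant subspaces $T$ has spectral radius at most $e^{g_2-g_1}<1$. On the other, $T^{-1}$ does. So $\zeta-T$ is invertible and $v=F_0(\zeta)\ge0$.

By Eq. (10) and upper semicontinuity, $v^*(p_0)<0$ implies $g_1=g_2$ near $p_0$.

**Step 2: a zero exponent makes the determinant small.** Take $A^{(1)}=A_p(x)$, $A^{(2)}=\overline{A_{\bar p}(\bar x)}$ and $\zeta=1$. We claim that

$$p\text{ real and }g(p)=0\quad\Longrightarrow\quad v(p)\le-h/32 .\tag{11}$$

At such a point $(T^*Q)(x)=A(x)^*Q(x+\omega)A(x)$, and $\|A_n\|\le e^{o(n)}$ on the strip. On the circle $|z|=e^{h/100}$ the Neumann series for $(z-T^*)^{-1}$ converges. It shows that the block of this resolvent between modes $k$ and $k'$ has norm at most $Ce^{-h|k-k'|}$. The same bound holds for $T^*$.

Suppose that $D_N\ge e^{-hN/4}$ for arbitrarily large $N$. Let $V$ be the isometry in the polar decomposition of $1-T$ restricted to the range of $P_N$. On that range define

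$$B(z)=P_N(z-T^*)V,\qquad Q(z)=V\,\mathrm{adj}B(z)\,\mathbf 1,$$

where adj is the adjugate and $\mathbf 1$ is the constant identity matrix. Then $\det B(1)=D_N$, and $Q$ is a polynomial in $z$. Cramer's rule gives

$$(z-T^*)Q(z)=\det B(z)\,\mathbf 1+w(z),\qquad P_Nw(z)=0.$$

The singular values of $B(z)$ are bounded by the $\sigma_j(\bar z)$. By Eq. (9), $|\det B|$, $\|Q\|$ and $\|w\|$ are $O(e^{hN/8})$ on our circle. Applying the resolvent, we find that the Fourier coefficients of $Q$ satisfy

$$\|\hat Q_k(z)\|\le Ce^{hN/8-h\,d(k)},$$

where $d(k)$ is the distance from $k$ to $\{0\}\cup\{k':|k'|>N\}$. By the maximum principle this bound also holds at $z=1$.

Now truncate: let $\tilde Q=P_{N/2}Q(1)$. Then

$$(1-T^*)\tilde Q=D_N\mathbf 1+[P_{N/2},T^*]\,Q(1).$$

The commutator connects $k'$ to $k$ only if exactly one of them lies in $[-N/2,N/2]$. For such pairs $|k-k'|+d(k')\ge N/2$. Summing Fourier coefficients, the last term is $O(N^2e^{-3hN/8})$ uniformly in $x$, which is less than $D_N/2$. The Hermitian part $Y$ of $\tilde Q$ therefore satisfies

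$$Y(x)-A(x)^*Y(x+\omega)A(x)\ge\tfrac12D_N\mathbf 1 .$$

A strictly monotone quadratic form forces exponential growth, as in Lewowicz's criterion [21]. Explicitly, sum the inequality along an orbit and take the trace. In the Hilbert–Schmidt norm,

$$S_n:=\sum_{j<n}\|A_j(x)\|^2\le C'\|A_n(x)\|^2=C'(S_{n+1}-S_n),$$

with $C'$ independent of $n$. So $S_n$ grows exponentially, contradicting $g(p)=0$. This proves Eq. (11). Invariant metrics also appear in recent work on almost reducibility [22], which is not needed here.

Part (a) follows. Choose a small ball that meets $K$ in a non-pluripolar set. That set contains a point where $v^*=v<0$, and Step 1 applies.

**Step 3: equal positive exponents make the determinant small.** Suppose that $g_1=g_2>0$ on a connected open set $\Omega$. We claim that for a suitable $\zeta$,

$$v\le g_1+g_2-h/8\quad\text{on }\Omega.\tag{12}$$

Let $f_1$ span the expanding direction of $A^{(1)}$, and let $f_2$ span the contracting direction of $A^{(2)}$. Holomorphic line bundles over an annulus are trivial, so the $f_i$ can be chosen periodic, holomorphic and nowhere zero. Write $A^{(i)}(x)f_i(x)=\mu_i(x)f_i(x+\omega)$.

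The mean of $\ln|\mu_1\mu_2|$ is $g_1-g_2=0$ on every horizontal line. Hence $\mu_1\mu_2$ has winding number zero, and

$$\mu_1\mu_2=\zeta e^{\xi(x)},\qquad |\zeta|=1,\qquad\langle\xi\rangle=0.$$

Locally the $f_i$ can be taken holomorphic in $p$, and then $\zeta$ is constant. Other choices of the $f_i$ change $\zeta$ only by powers of $e^{i\omega}$. Every such power is realized by $f_1\to e^{ikx}f_1$. So one $\zeta$ serves all of $\Omega$.

Define

$$\varphi_N(x)=\sum_{0<|k|<N}\frac{\hat\xi_k\,e^{ikx}}{e^{ik\omega}-1}.$$

Since $N$ is a continued fraction denominator, $|e^{ik\omega}-1|\ge2/N$ in this sum. Also $\sum_k|\hat\xi_k|e^{h|k|}<\infty$. By dominated convergence, $\varphi_N=o(N)$ uniformly on the strip.

For $Q=e^{\varphi_N}f_1f_2^T$ we obtain $TQ=\zeta[1+O(e^{-hN})]Q$ on the real line. Moreover $\|Q\|\ge e^{-o(N)}$ and $\|Q-P_NQ\|\le e^{-hN+o(N)}$. The smallest $\sigma_j(\zeta)$ is thus at most $e^{-hN+o(N)}$. Bounding the others by Eq. (9) gives Eq. (12).

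**Step 4: proof of (b).** By restricting to complex lines in overlapping balls, we may assume $n=1$. If (b) fails, there is an open disc $\mathcal D$ on which $g_1=g_2$, with a boundary point $p_0$ in no neighbourhood of which they agree. By continuity and (P3), $g_1(p_0)=g_2(p_0)=0$. Choose $\ell>0$ so small that Step 1 applies and $g_1+g_2\le h/50$ on $|p-p_0|<4\ell$. There are two cases.

*Case 1: $g_1(p_1)>0$ at some $p_1\in\mathcal D$ with $|p_1-p_0|<\ell$.* Let $\Omega$ be the component of $\{g_1g_2>0,\ |p-p_1|<2\ell\}$ that contains $p_1$. Both exponents are harmonic on $\Omega$, so they agree there. They vanish at all boundary points of $\Omega$ inside the disc. By the maximum principle, $\Omega$ meets every circle about $p_1$ of radius less than $2\ell$.

Take $\zeta$ from Step 3. Then $v^*\le h/50$ on the disc by Eq. (9), and $v^*\le h/50-h/8$ on $\Omega$ by Eq. (12).

We apply the Beurling–Nevanlinna theorem [14]. It concerns a subharmonic function $f\le0$ on the unit disc whose infimum on every concentric circle is at most $-1$, and states that

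$$f(z)\le-\frac2\pi\arcsin\frac{1-|z|}{1+|z|}.$$

Here it gives

$$v^*(p_0)\le\frac h{50}-\frac h8\cdot\frac2\pi\arcsin\frac13<0 .$$

So $g_1=g_2$ near $p_0$, a contradiction.

*Case 2: $g_1=g_2=0$ on the part of $\mathcal D$ near $p_0$.* Take a line through $p_0$ that enters $\mathcal D$, and make it the real axis by an affine change of $p$. Step 2, applied to $g_1$, gives $v^*\le-h/32$ on a segment ending at $p_0$, apart from a polar set. Such a set is not thin at $p_0$ [14], so $v^*(p_0)\le-h/32$.

Thus $g_1$ is symmetric about this line near $p_0$. Use two such lines whose angle is an irrational multiple of $\pi$. Then $g_1$ depends only on $|p-p_0|$ near $p_0$, and therefore vanishes there. The same holds for $g_2$, again a contradiction. ∎

### 5. Absence of critical phases for $\lambda_2>0$

We now prove Theorem 1.

*Part (b).* Fix $0<r<r_*$. By Lemma 2, $\gamma_\pm$ are plateau exponents on the disc $|E|<R$, which contains $\Sigma$. By Lemma 1(iii), $\gamma_+$ vanishes on $Z$. If $Z$ were not polar, Theorem 2 and Eq. (6) would give $\gamma_+=\gamma_-$ on the disc. By continuity this would hold on its boundary, contradicting Lemma 2.

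*Part (a).* We have $e^{y_*}=2\tau|\lambda_2^{-1}-\lambda_1^{-1}e^{i\beta}|$, which decreases strictly for $0<\lambda_2<\lambda_1$. Where $y_*<0$, the set $Z$ is empty by Lemma 1(i). Put $\lambda_2=\lambda_1$ and the possible zero of $y_*$ into $X$. It remains to treat the interval

$$\mathcal I=\{0\le\lambda_2<\lambda_1:\ y_*>0\}.$$

Let $\mathcal U_0$ be the component of $\mathcal U$ that contains $\mathbb C\times\{0\}$. For $\lambda\in\mathcal I$, consider the compact set

$$\{(E,\lambda_2):\ 0\le\lambda_2\le\lambda,\ E\in\Sigma(\lambda_2)\}.$$

By Lemma 1(iii) it lies in $\mathcal U$, at a positive distance from the complement. Changing $\lambda_2$ by $\epsilon$ moves the spectrum by at most $\epsilon$. So each point of this set can be joined to $\lambda_2=0$ by short segments inside $\mathcal U$. Hence $\mathcal U_0$ contains

$$K=\{(E,\lambda_2):\ \lambda_2\in\mathcal I,\ E\in Z(\lambda_2)\}\subset\mathbb R^2,$$

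and $\gamma_+$ vanishes on $K$.

If $K$ were not pluripolar, Theorem 2 and Eq. (6) would give $\gamma_+=\gamma_-$ throughout $\mathcal U_0$. But $\mathcal U_0$ contains the connected set $|E|\le R$, $0\le r<r_*$, where this contradicts Lemma 2.

So $K\subset\{f=-\infty\}$ for some plurisubharmonic $f\not\equiv-\infty$ on $\mathbb C^2$. Choose $E_1$ with $f(E_1,\cdot)\not\equiv-\infty$, and add the polar set $\{\lambda_2:f(E_1,\lambda_2)=-\infty\}$ to $X$. For $\lambda_2\in\mathcal I\setminus X$, the subharmonic function $f(\cdot,\lambda_2)$ is finite at $E_1$ and equals $-\infty$ on $Z$. Therefore $Z$ is polar. ∎

### 6. An exceptional case: $\lambda_2=\lambda_1$ and $\beta=\pi$

The set $X$ cannot always be empty. On the second submanifold of Ref. [4], where also $\theta_2=\pi/4$, we have $y_*=\ln(\Delta\sin2\theta_1/\lambda_1)$ and $A(x+\pi)=-A(x)$.

Suppose that a plateau value were positive. The expanding direction would be $\pi$-periodic, so its multiplier could be chosen with $\mu(x+\pi)=-\mu(x)$. This multiplier has odd winding number, whereas zero slope requires winding number zero.

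By Lemma 1(iii) the whole spectrum is therefore critical for $\lambda_1<\Delta\sin2\theta_1$, although $\eta>0$ when $\theta_1\ne\pi/4$. Together with Lemma 1(i), this recovers the critical-to-insulator transition of Refs. [3,4].

## V. Conclusions

Off the mirror symmetric set, the perturbed ABF ladder has a vanishing fraction of critical states for every $\lambda_1$ and all $\lambda_2\le\lambda_1$ outside a polar set. No condition on the irrational frequency is needed. This establishes the localization picture of Ref. [4], in the sense of a positive Lyapunov exponent, for almost all parameters and at arbitrary strength.

The results also amend that picture. With one strong field, critical states occur at all angles. Without mirror symmetry, every sufficiently weak second field removes them, even where the projected model is entirely critical.

Three questions are not settled here:

- At $\eta=0$ the two plateaus coincide and our argument is silent. The numerics of Ref. [3] indicate that critical phases do survive there.
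- We have not determined $X$. In particular, equal strengths $\lambda_1=\lambda_2$ are not classified in general.
- We proved positivity of the exponent, not pure point spectrum. That further step requires arithmetic conditions on $\alpha$, as in Ref. [23].

Theorem 2 applies to any holomorphic family of $\mathrm{SL}(2,\mathbb C)$ transfer matrices with a plateau. It may therefore decide the stability of critical phases in other chains with hopping zeros that have no exact solution.
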